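\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\allowdisplaybreaks

\title{Charge Conservation and Operator Gauge Symmetry in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the operator Maxwell equations of Khademi and Nasiri are replaced by an arbitrary smooth local equation, of any differential order, for a matrix-valued potential. The equation is only assumed to be independent of the basis and to respect direct sums. Charge conservation for matrices of size $2N$ is shown to imply an action principle and operator gauge symmetry for size $N$. The action principle does not follow from conservation for size $2N-1$. All translation invariant equations that conserve charge for every size are determined, and their number at each order is found. A classical polarization law is shown to have a charge conserving operator extension if and only if its field equation is variational.
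\end{abstract}

\section{Introduction}

By Noether's theorems, a symmetry of an action leads to a conservation law. For the electromagnetic (EM) field the symmetry is gauge invariance and the conserved quantity is charge. In classical electrodynamics the argument cannot be reversed. The equation $\partial_\mu H^{\mu\nu}=j^\nu$ conserves charge for every antisymmetric tensor $H^{\mu\nu}$, even if it is not gauge invariant and comes from no action.

Operator gauge transformations (OGTs), in which the potentials and the gauge function do not commute, go back to Kobe (see \cite{KN} and the references there). Khademi and Nasiri \cite{KN} gave one system of Maxwell equations that is covariant under OGTs and derived its continuity equation. They did not ask which other equations have these properties.

Whether symmetries and conservation laws force an action principle is known as Takens' problem \cite{Takens}. For gauge fields, questions of this kind were studied by Horndeski \cite{Horn} and by Anderson and Pohjanpelto \cite{AP}. Manno, Pohjanpelto and Vitolo \cite{MPV} proved that a second order equation for a non-Abelian gauge field is variational if it has translational and gauge symmetries and both corresponding conservation laws. They also showed that this fails at third order. Other non-Lagrangian gauge equations are discussed by Goldin and Shtelen \cite{GS} and Deser \cite{Deser}, and a gravitational counterexample has recently been given by Navarro and Navarro \cite{NN}. The closest positive result without a bound on the degree is algebraic. Voiculescu \cite{Voi} proved that non-commutative polynomials $P^\mu$ with $[X_\mu,P^\mu]=0$ form a cyclic gradient (see also \cite{MS}).

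Here, we show that for operator equations Takens' problem has a positive answer at every order and for every smooth nonlinearity (Theorem~\ref{t1}). Of the four hypotheses of \cite{MPV} only charge conservation is kept. In place of the other three we use a property that an equation for one fixed gauge group need not have: an operator equation respects direct sums. Gauge symmetry then becomes a conclusion. We go on to find all translation invariant operator equations that conserve charge (Theorem~\ref{t2}). The equation of \cite{KN} is the lowest Lorentz covariant member of this family. Finally, we determine which classical theories have such an operator form (Theorem~\ref{t3}).

Throughout, the potentials are smooth and act on ket spaces of arbitrary finite dimension. The polynomial equations that we find conserve charge by identities of the free algebra, so they do so wherever the operator products exist. Products of operator-valued distributions are not treated.

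The paper is organized as follows. Section~2 recalls the OGTs, derives the action principle and classifies the field equations. Section~3 treats polarization laws, and Section~4 contains the conclusions.

\section{Operator gauge invariant field equations}

We work on $\mathbb R^n$, $n\ge2$, and absorb the factor $iq/\hbar c$ into the potential. Thus $A_\mu(x)$ is an anti-Hermitian matrix of some size $N$. The generalized derivatives of the first and second kinds and the field strength are
\begin{gather*}
D_\mu=\partial_\mu+A_\mu,\qquad \cD_\mu G=\partial_\mu G+[A_\mu,G],\qquad F_{\mu\nu}=[D_\mu,D_\nu].
\end{gather*}
An OGT is a unitary function $S(x)$ acting by $D_\mu\mapsto SD_\mu S^{-1}$. A quantity $G$ is \emph{covariant} if it transforms into $SGS^{-1}$. In suitable units, the field equation and continuity equation of \cite{KN} are
\begin{gather}
\cD_\mu F^{\mu\nu}=j^\nu,\qquad \cD_\nu j^\nu=0.\label{KN}
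\end{gather}

A \emph{local} function is a smooth function of $x$ and finitely many derivatives $\partial_IA_\mu(x)$, defined for all their values. We replace the first equation in \eqref{KN} by $E^\nu[A]=j^\nu$, where for each size $E^\nu$ is an anti-Hermitian local function. Its order may depend on the size. We call $E$ a \emph{field law} if
\begin{gather}
E[UAU^{-1}]=UE[A]U^{-1},\qquad E[A\oplus B]=E[A]\oplus E[B]\label{law}
\end{gather}
for all \emph{constant} unitary $U$. The first condition says that no basis is preferred. The second says that sectors which the potential does not connect obey their own field equations. Any expression built from sums, products and functions of the operators satisfies \eqref{law}, whereas a factor such as $\tr F^2$ generally violates it. These conditions, and the use of $2\times2$ blocks below, are borrowed from non-commutative function theory \cite{KVV}.

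The law \emph{conserves charge} if the continuity equation follows from it for every source, that is, if
\begin{gather}
\cD_\mu E^\mu[A]=0\qquad\text{for all }A.\label{cons}
\end{gather}

For compactly supported anti-Hermitian $h_\mu$, put $\langle h,E\rangle=\int\tr(h_\mu E^\mu)\,d^nx$. Let $\delta_h$ be the variation along $h$, and let $Kh=\delta_hE$. We call $E$ \emph{variational} if it is the Euler--Lagrange expression $\mathsf E(\ell)$ of a local Lagrangian. By the Helmholtz theorem \cite[Section~5.4]{Olver}, this holds if and only if
\begin{gather}
\langle h,Kg\rangle=\langle g,Kh\rangle\label{helm}
\end{gather}
for all $A$, $h$ and $g$. One may then take
\begin{gather}
\ell=\int_0^1\tr\big(A_\mu E^\mu[sA]\big)\,ds.\label{VT}
\end{gather}
Equality up to the divergence of a local expression is written $\simeq$.

A scalar $\ell$ is \emph{additive} if $\ell[A\oplus B]=\ell[A]+\ell[B]$. The first condition in \eqref{law}, with $U=1\oplus(-1)$, already makes $E[A\oplus B]$ block diagonal. The second can therefore be tested on block diagonal $h$. In particular, $\mathsf E(\ell)$ is a field law whenever $\ell$ is real, additive and unitarily invariant.

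\paragraph{The action principle.}
Let $E$ be a field law given for sizes up to $2N$. Suppose that for size $2N$
\begin{gather}
[A_\mu,E^\mu[A]]=\partial_\mu v^\mu[A]\label{virt}
\end{gather}
with some local $v^\mu$, which plays the part of the virtual current of \cite{KN}. Equation \eqref{cons} is the special case $v=-E$.

Let $A$, $h$, $g$ have size $N$, and let $\sigma$ be a Pauli matrix. Diagonalizing $\sigma$ turns $A\otimes1+\epsilon h\otimes\sigma$ into $(A+\epsilon h)\oplus(A-\epsilon h)$. By \eqref{law}, the variation of $E$ at $A\otimes1$ along $h\otimes\sigma$ is therefore $Kh\otimes\sigma$. Since variations are linear, the potential
\begin{gather*}
B_\epsilon=A\otimes1+\epsilon\,(h\otimes\sigma_1+g\otimes\sigma_2)
\end{gather*}
satisfies
\begin{gather}
E[B_\epsilon]=E[A]\otimes1+\epsilon\,(Kh\otimes\sigma_1+Kg\otimes\sigma_2)+O(\epsilon^2).\label{lin}
\end{gather}
The matrix $\Sigma=1\otimes\sigma_3$ commutes with $B_0$. Multiplying \eqref{virt} by $\Sigma$ and taking the trace gives
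\begin{gather*}
2i\epsilon\,\tr\big((h_\mu\otimes\sigma_2-g_\mu\otimes\sigma_1)E^\mu[B_\epsilon]\big)
=\partial_\mu\tr\big(\Sigma\,(v^\mu[B_\epsilon]-v^\mu[B_0])\big),
\end{gather*}
where we have subtracted the same identity at $\epsilon=0$. By locality the difference on the right has compact support, so the integral of the left-hand side vanishes. Dividing it by $2i\epsilon$, differentiating at $\epsilon=0$ and using \eqref{lin}, one finds
\begin{gather*}
2\langle h,Kg\rangle-2\langle g,Kh\rangle=0.
\end{gather*}
This is \eqref{helm}, so $E$ is variational for size $N$. The opposite implication, from a unitarily invariant trace action to a conserved matrix charge, is familiar from the work of Adler and Millard \cite{AM}.

Now assume \eqref{cons} for size $2N$. By \eqref{law} it holds for size $N$, so $\langle\cD\lambda,E\rangle=0$ for compactly supported anti-Hermitian $\lambda$. Varying along $h$ and using \eqref{helm},
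\begin{gather*}
0=\langle[h,\lambda],E\rangle+\langle\cD\lambda,Kh\rangle=\langle h,[\lambda,E]+K\cD\lambda\rangle.
\end{gather*}
Hence
\begin{gather}
K\cD\lambda=[E,\lambda],\label{cov}
\end{gather}
and by locality this holds for every $\lambda$. If $A_t$ is the transform of $A$ by $e^{-t\lambda}$, equation \eqref{cov} says that $e^{t\lambda}E[A_t]e^{-t\lambda}$ is independent of $t$. Near any point an OGT is a constant unitary times some $e^{-\lambda}$, so $E$ is covariant.

If $E$ has no explicit dependence on $x$, neither has \eqref{VT}, and so $\tr(\partial_\nu A_\mu\,E^\mu)\simeq\partial_\nu\ell\simeq0$. Since $F_{\nu\mu}=\partial_\nu A_\mu-\cD_\mu A_\nu$, equation \eqref{cons} gives
\begin{gather}
\tr(F_{\nu\mu}E^\mu)\simeq0.\label{EM}
\end{gather}
Thus the Lorentz force density is a divergence, which expresses conservation of energy and momentum.

The size $2N$ cannot be lowered. To see this we use a one-form of the type $p\,\delta q$, as in \cite{NN}, together with a polynomial identity. Put $G_j=\cD_1^{\,j-1}F_{12}$ and
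\begin{gather*}
\Pi=\sum_{\pi\in S_{2N-2}}\operatorname{sgn}(\pi)\,G_{\pi(1)}\cdots G_{\pi(2N-2)},\qquad \phi=\tr(\Pi^\dagger\Pi),
\end{gather*}
with $\Pi=G_1$ if $N=1$. The $G_j$ take arbitrary anti-Hermitian values at a point, as one sees from potentials whose only component is $A_2(x^1)$. By the Amitsur--Levitzki theorem \cite{AL}, the alternating sum of degree $2r$ vanishes identically on matrices of size at most $r$, and on no larger size. Hence $\phi$ is zero for sizes below $N$ and nonconstant for size $N$. Define $E$, by integration by parts, from
\begin{gather*}
\langle h,E\rangle=\int\partial_1\phi\;\delta_h\phi\;d^nx.
\end{gather*}
Since $\phi$ is gauge invariant, $E$ is covariant and conserves charge. In a direct sum of total size at most $2N-1$, one block has size below $N$ and does not contribute to the additive function $\phi$. So \eqref{law} holds up to size $2N-1$. For size $N$, however,
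\begin{gather*}
\langle h,Kg\rangle-\langle g,Kh\rangle=2\int\delta_h\phi\;\partial_1\delta_g\phi\;d^nx.
\end{gather*}
For a suitable $A$ the operator $\mathcal P\colon h\mapsto\delta_h\phi$ has a nonzero principal symbol $p(\xi)$. Then $\mathcal P^*\partial_1\mathcal P$ has the nonzero symbol $\pm\xi_1p(\xi)^Tp(\xi)$, and \eqref{helm} fails. We have proved the following.

\begin{theorem}\label{t1}
Let $E$ be a field law, of any order, given for sizes up to $2N$. If \eqref{virt} holds for size $2N$, then $E$ is variational for size $N$. If $E$ conserves charge for size $2N$, then for size $N$ it is variational and covariant under all OGTs, and it satisfies \eqref{EM} when it has no explicit dependence on $x$. For every $N$ there is a covariant, charge conserving field law for sizes up to $2N-1$ that is not variational for size $N$.
\end{theorem}

\paragraph{Reduction to the free algebra.}
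For the rest of this section, $E$ is given for all sizes, conserves charge and has no explicit dependence on $x$. The Lagrangian \eqref{VT} is not gauge invariant, and we wish to replace it by one that is.

Call a real local function or differential form, given for all sizes, \emph{admissible} if it is gauge invariant, additive and without explicit dependence on $x$. If $L$ is admissible, $\mathsf E(L)$ is a field law, and it conserves charge by Noether's identity. By the Bianchi identity, the same is true of the Chern--Simons currents
\begin{gather}
J_k^\mu=i^{k+1}c_k^{\mu\nu_1\dots\nu_{2k}}F_{\nu_1\nu_2}\cdots F_{\nu_{2k-1}\nu_{2k}},\qquad 1\le 2k+1\le n,\label{CS}
\end{gather}
where $c_k$ is real, constant and totally antisymmetric. We show that sums of these are the only possibilities. For polynomial Lagrangians and a fixed group, the exceptional role of Chern--Simons terms is known from local BRST cohomology \cite{BBH}. Here the law is only smooth, and $L$ has to be additive across all sizes.

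Give $\partial_IA_\mu$ the \emph{weight} $|I|+1$, and let $t\cdot A$ denote the substitution $\partial_IA_\mu\mapsto t^{|I|+1}\partial_IA_\mu$. The Taylor coefficient $E^{(d)}$ of $t^d$ in $E(t\cdot A)$ is a polynomial of weight $d$ in the matrix entries. It is a field law, and it conserves charge because $\cD_\mu$ raises the weight by one.

We first show that $E^{(d)}$ is a non-commutative polynomial in the $\partial_IA_\mu$, the same for all sizes. The argument is of a known type \cite{KS}. By polarization it suffices to treat a multilinear map $\Psi(Z_1,\dots,Z_p)$ obeying \eqref{law}, extended complex linearly. By the fundamental theorems on matrix invariants \cite{Procesi}, $\Psi$ is a linear combination of terms of the form ``a word times a product of traces of words'', and these terms are linearly independent for sizes above $p$. Inserting $Z_i\oplus0$ shows that one combination serves for all sizes. Consider a term in which a nonempty set of the arguments lies under traces. Insert $0\oplus Z_i$ for these arguments and $Z_i\oplus0$ for the others. The upper left block of $\Psi$ vanishes, by \eqref{law} and multilinearity. In that block each term either disappears or keeps its original form, and the chosen term keeps its form. Its coefficient is therefore zero, and no traces occur.

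By Theorem~\ref{t1}, $E^{(d)}$ is covariant. At any point $x_0$, an OGT with $S(x_0)=1$ leads to the Fock--Schwinger gauge $(x-x_0)^\mu A_\mu=0$, in which \cite{Shifman}
\begin{gather}
A_\mu(x_0)=0,\qquad
\partial_{\nu_1}\cdots\partial_{\nu_r}A_\mu(x_0)=\frac r{r+1}\,\cD_{(\nu_1}\cdots\cD_{\nu_{r-1}}F_{\nu_r)\mu}(x_0).\label{FS}
\end{gather}
Hence a covariant non-commutative polynomial is a polynomial in iterated commutators of the $D_\mu$.

Let $T=\mathbb C\langle X_1,\dots,X_n\rangle$ be the free algebra. Let $s^\mu$ be the commuting derivations with $s^\mu X_\nu=\delta^\mu_\nu$, and let $\cO$ be their common kernel. It contains all iterated commutators of the $X_\mu$. Conversely, if $P\in\cO$, then $[P(D),x^\mu]=(s^\mu P)(D)=0$, so $P(D)$ is multiplication by a covariant polynomial. One recovers $P$ by evaluating this polynomial on constant potentials of all sizes. Thus $P\mapsto P(D)$ identifies $\cO$ with the covariant polynomials, and $\cO$ is generated by $1$ and the iterated commutators. This description of $\cO$ is classical \cite{Specht}.

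The polynomial laws that conserve charge are therefore the solutions of
\begin{gather}
[X_\mu,P^\mu]=0,\qquad P^\mu\in\cO.\label{alg}
\end{gather}
We allow complex coefficients for the moment.

\paragraph{The polynomial laws.}
Put $C=[T,T]=\sum_\mu[X_\mu,T]$, $Q=T/C$ and $\bar Q=Q/\mathbb C1$. The cyclic gradient of a word $w$ is $\nabla^\mu w=\sum_{w=uX_\mu u'}u'u$. Voiculescu \cite[Theorems~1 and~2]{Voi} proved that $\nabla$ has kernel $C+\mathbb C1$, and that its image is the kernel of $(P^\mu)\mapsto[X_\mu,P^\mu]$. We thus have exact sequences
\begin{gather}
0\to\bar Q\xrightarrow{\ \nabla\ }T^n\to C\to0,\qquad 0\to C\to T\to Q\to0,\label{seq}
\end{gather}
whose maps commute with the $s^\mu$. They preserve degree if the degrees in $T^n$ are raised by one.

The laws of weight zero are the constants $J_0$. Fix $m=d+1\ge2$. For each space $V$ in \eqref{seq}, with homogeneous parts $V_r$, let $H^i(V)$ be the cohomology of
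\begin{gather*}
V_m\to V_{m-1}\otimes\Lambda^1\to\dots\to V_0\otimes\Lambda^m.
\end{gather*}
Here $\Lambda$ is the exterior algebra on $e_1,\dots,e_n$, and the differential is $s^\mu\otimes e_\mu\wedge$. The solutions of \eqref{alg} of weight $d$ correspond under $\nabla$ to $H^0(\bar Q)$.

For $P\in\cO$, the Euler--Lagrange expression of $\tr P(D)$ is a covariant polynomial that equals $\nabla P$ on constant potentials. Hence it is $(\nabla P)(D)$. The laws with a Lagrangian of this form are therefore given by the image of $H^0(T)=\cO_m$ in $H^0(\bar Q)$. We now compute the cokernel.

Every element of $T$ is a sum $\sum_aX_1^{a_1}\cdots X_n^{a_n}P_a$ with $P_a\in\cO$. This follows by induction on the length of a word, on ordering its letters and moving the resulting commutators to the right. The sum is unique, since applying $(s^1)^{a_1}\cdots(s^n)^{a_n}$ with $|a|$ maximal isolates $P_a$. So the complex of $T$ is the polynomial de~Rham complex with coefficients in $\cO$, and $H^i(T)=H^i(T^n)=0$ for $i\ge1$. The long exact sequences of \eqref{seq} then give
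\begin{gather}
H^0(Q)/\operatorname{im}H^0(T)\cong H^1(C)\cong H^2(\bar Q),\qquad
H^i(Q)\cong H^{i+1}(C)\cong H^{i+2}(\bar Q)\quad(i\ge1).\label{per}
\end{gather}
The complexes of $Q$ and $\bar Q$ differ only in their last term. Hence $H^i(Q)=H^i(\bar Q)$ for $i\le m-2$, and $H^m(\bar Q)=0$. In degrees one and two, $Q$ coincides with the commutative polynomials, so the ordinary Poincar\'e lemma gives $H^{m-1}(\bar Q)\cong\Lambda^m$. Descending by \eqref{per}, we obtain for $1\le i\le m$
\begin{gather}
H^i(\bar Q)\cong\begin{cases}\Lambda^m,& m-i\text{ odd},\\ 0,& m-i\text{ even}.\end{cases}\label{coh}
\end{gather}
The cokernel is thus zero for even $m$ and has dimension $\binom nm$ for odd $m$.

For $m=2k+1$, the current $J_k$ is a nonzero multiple of the cyclic gradient of
\begin{gather*}
\Phi_k=c_k^{\mu_1\dots\mu_m}X_{\mu_1}\cdots X_{\mu_m}.
\end{gather*}
Consider the algebra map $T\to\Lambda$ with $X_\mu\mapsto e_\mu$. In odd degree it annihilates $C$. In odd degree it also annihilates $\cO$, because commutators of length at least three are sent to zero. It does not annihilate $\Phi_k$ unless $c_k=0$. So the currents $J_k$ inject into the cokernel, and by dimension they fill it.

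Taking anti-Hermitian parts, we conclude that $E^{(d)}$ is $\mathsf E(\operatorname{Re}\tr P(D))$ for some $P\in\cO$, plus a current $J_{d/2}$ when $d$ is even. The anti-Hermitian laws are a real form of $H^0(\bar Q)$. By \eqref{coh} and the Euler characteristic of the complex, their dimension in weight $m-1$ is
\begin{gather}
\sum_{i=0}^{m-1}(-1)^i\binom ni\mathcal N_{m-i}+(-1)^m\Big\lfloor\frac m2\Big\rfloor\binom nm,
\qquad \mathcal N_r=\frac1r\sum_{l\mid r}\varphi(l)\,n^{r/l}.\label{count}
\end{gather}
Here $\varphi$ is Euler's function and $\mathcal N_r=\dim Q_r$ is the usual number of necklaces. The formula is also correct for $m=1$.

No nonzero sum of currents \eqref{CS} has an admissible Lagrangian $L$, even a non-polynomial one. Indeed, the Taylor coefficient $L^{(2k+1)}$ would be an admissible polynomial Lagrangian for $J_k$. Its gradients with respect to the matrices $\partial_IA_\mu$ obey \eqref{law}, so they are non-commutative polynomials. Euler's formula for homogeneous functions and \eqref{FS} then give $L^{(2k+1)}=\tr P(D)$ with $P\in\cO$, which forces $c_k=0$.

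\paragraph{The smooth remainder.}
A smooth law is not determined by its Taylor series, so one more argument is needed. It starts from the following standard reduction \cite{Wald}.

Let $\alpha(a)$ be a gauge invariant local $p$-form that is linear in an auxiliary covariant field $a$ and closed for all $A$ and $a$. Expand it in symmetrized covariant derivatives of $a$, and let $\rho(\xi)$ be the symbol of the terms of highest order $r$. Then $\xi\wedge\rho=0$, where $\xi=\xi_\nu dx^\nu$. If $\iota_\nu$ denotes contraction with $\partial_\nu$, it follows that
\begin{gather*}
(r+n-p)\,\rho=\xi\wedge\iota_\nu\frac{\partial\rho}{\partial\xi_\nu}.
\end{gather*}
Unless $r=0$ and $p=n$, the top terms can therefore be removed by subtracting the differential of the invariant form with symbol $(r+n-p)^{-1}\iota_\nu\partial\rho/\partial\xi_\nu$. Repeating this step gives, for $p<n$,
\begin{gather}
\alpha(a)=d\gamma(a),\label{wald}
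\end{gather}
with $\gamma$ gauge invariant and linear in $a$. For $p=0$ this means $\alpha=0$. For $p=n$ the procedure is integration by parts, and \eqref{wald} holds if $\alpha$ is the variation of a Lagrangian with zero Euler--Lagrange expression. The procedure is linear, is the same for all sizes, and commutes with restriction to block diagonal fields. So it preserves additivity. It introduces no explicit $x$, and it preserves weight if $dx^\nu$ is given weight $-1$ and $a$ is weighted like $A$.

For a $p$-form $\omega$ without explicit $x$, put $\omega_t=t^{-p}\omega(t\cdot A)$. This operation commutes with $d$. It also preserves admissibility, since it is induced by the dilation $A(x)\mapsto tA(tx)$. We call $\omega$ \emph{small} if $\omega_t=O(t)$ as $t\to0$. In that case $\omega_t/t$ is smooth up to $t=0$, and
\begin{gather*}
\bar\omega=\int_0^1\omega_t\,\frac{dt}t
\end{gather*}
is a small local form with $\partial_t\bar\omega_t|_{t=1}=\omega$. The generator of the dilation can be written \cite{Jackiw} as
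\begin{gather}
b_\mu=x^\nu\partial_\nu A_\mu+A_\mu=x^\nu F_{\nu\mu}+\cD_\mu(x^\nu A_\nu).\label{dil}
\end{gather}
By the chain rule, $\delta_b\bar\omega$ is $\omega$ plus the Lie derivative of $\bar\omega$ along $x^\nu\partial_\nu$. If $\omega$ is closed, Cartan's formula gives
\begin{gather}
\delta_b\bar\omega=\omega+d(x^\nu\iota_\nu\bar\omega).\label{cartan}
\end{gather}

We claim that \emph{a small admissible $p$-form $\omega$ is the differential of an admissible form, provided it is closed ($p<n$) or has zero Euler--Lagrange expression ($p=n$)}. For $p=0$ the claim means $\omega=0$. This holds because \eqref{wald} gives $\delta_a\omega=0$, and a small constant is zero.

Let $p\ge1$. The form $\bar\omega$ satisfies the same hypotheses as $\omega$, so $\delta_a\bar\omega=d\gamma(a)$ with $\gamma$ small. By gauge invariance the last term of \eqref{dil} does not contribute to \eqref{cartan}. Hence
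\begin{gather*}
\omega=d\big(\gamma(x^\nu F_{\nu\,\cdot})-x^\nu\iota_\nu\bar\omega\big)=d(\eta+x^\nu\eta_\nu),
\qquad \eta_\nu=\gamma(F_{\nu\,\cdot})-\iota_\nu\bar\omega.
\end{gather*}
Here $\eta$ collects the terms in which $x^\nu$ has been differentiated. The forms $\eta$ and $\eta_\nu$ are admissible, and the $\eta_\nu$ are small. Since $\omega$ has no explicit $x$, we must have $d\eta_\nu=0$. By induction on $p$, $\eta_\nu=d\theta_\nu$ with $\theta_\nu$ admissible. Then $\omega=d(\eta-dx^\nu\wedge\theta_\nu)$, and the claim is proved.

Now put $R=E-\sum_{d<n}E^{(d)}$. This law conserves charge, so by Theorem~\ref{t1} it has a Lagrangian $\ell$ of the form \eqref{VT}, which we regard as an $n$-form. Since $R(t\cdot A)=O(t^n)$, the form $\ell$ is small. The Euler--Lagrange expression of $\ell_t$ is $t^{1-n}R(t\cdot A)$, so that of $\bar\ell$ is
\begin{gather*}
\bar R=\int_0^1t^{-n}R(t\cdot A)\,dt.
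\end{gather*}
This is again a charge conserving field law. By Theorem~\ref{t1}, the small $n$-forms $\tr(F_{\nu\mu}\bar R^\mu)\,d^nx$ are admissible and are divergences. By the claim they equal $d\tau_\nu$ with $\tau_\nu$ admissible. Using \eqref{cartan}, \eqref{dil} and the conservation of $\bar R$, we find
\begin{gather*}
\ell\simeq\delta_b\bar\ell\simeq\tr(b_\mu\bar R^\mu)\,d^nx\simeq x^\nu d\tau_\nu\simeq-dx^\nu\wedge\tau_\nu.
\end{gather*}
The last form is an admissible Lagrangian for $R$. Adding the finitely many polynomial terms $E^{(d)}$ completes the classification.

\begin{theorem}\label{t2}
A field law, given for all sizes and without explicit dependence on $x$, conserves charge if and only if
\begin{gather*}
E=\mathsf E(L)+\sum_{2k+1\le n}J_k,
\end{gather*}
where $L$ is a smooth, gauge invariant, additive Lagrangian without explicit dependence on $x$. The tensors $c_k$ are determined by $E$. The charge conserving laws of weight $m-1$ are polynomials in $F_{\mu\nu}$ and its covariant derivatives, and they form a real vector space of dimension \eqref{count}.
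\end{theorem}

For $n=4$, the dimensions in weights $0,\dots,5$ are $4$, $0$, $4$, $20$, $36$ and $202$. Suppose in addition that $E$ is covariant under proper orthochronous Lorentz transformations. There are no invariant tensors of odd rank, so the $c_k$ and all Taylor coefficients of even weight vanish. The laws of weight three come from the Lagrangians $\tr(F_{\mu\nu}F_{\rho\sigma})$. By complete reducibility, a Lorentz covariant one comes from a combination of $\tr(F_{\mu\nu}F^{\mu\nu})$ and the divergence $\tr(F_{\mu\nu}{}^*F^{\mu\nu})$. Therefore
\begin{gather*}
E^\nu=\kappa\,\cD_\mu F^{\mu\nu}+(\text{a remainder of weight at least five}),
\end{gather*}
with one real constant $\kappa$. In particular, \eqref{KN} is, up to a factor, the only Poincar\'e covariant, charge conserving field law that scales like Maxwell's equation. No gauge symmetry, action or polynomial form has been assumed in reaching this conclusion.

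\section{Vacuum polarization}

In classical electrodynamics, the polarization and magnetization of the vacuum or of a medium are described by a constitutive tensor $H^{\mu\nu}=-H^{\nu\mu}$, which may depend on $x$, on $F$ and on its derivatives. The law $e^\nu=\partial_\mu H^{\mu\nu}$ has size one and always conserves charge. To turn it into an operator equation one may order the factors in any way and add any terms that vanish for commuting potentials. We ask when this can be done without losing charge conservation.

Let $e$ be any charge conserving law of size one, possibly with explicit dependence on $x$. If it has a charge conserving extension to size two, it is variational by Theorem~\ref{t1}. Suppose conversely that $e$ is variational. It is then gauge invariant, since the derivation of \eqref{cov} used only \eqref{cons} and \eqref{helm}. We construct an extension to all sizes.

We need the Abelian covariant Poincar\'e lemma (see \cite{BBH}), and we include a proof for smooth coefficients. In this step the factor $i$ is removed, so that $A$ is a real one-form and $F=dA$. The lemma says that a closed, gauge invariant local $p$-form with $p<n$ can be written as
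\begin{gather}
\omega=d\eta+\sum_ku_k\wedge F^k,\label{abel}
\end{gather}
where $\eta$ is gauge invariant and the $u_k$ are closed forms independent of $A$.

For $p=0$, equation \eqref{wald} gives $\delta_a\omega=0$, so $\omega=\omega[0]$. For $p\ge1$ it gives $\delta_a\omega=d\gamma(a)$. Gauge invariance makes $\gamma(d\lambda)$ closed, so $\gamma(d\lambda)=d\zeta(\lambda)$, with $\zeta=0$ if $p=1$. Separate the undifferentiated term,
\begin{gather*}
\zeta(\lambda)=\lambda\beta+\zeta_1(d\lambda),
\end{gather*}
where $\zeta_1$ is a linear differential operator on one-forms. All coefficients here are gauge invariant, and the choice $\lambda=1$ shows that $d\beta=0$. The form $\gamma_1(a)=\gamma(a)-a\wedge\beta-d\zeta_1(a)$ vanishes for $a=d\lambda$, and
\begin{gather*}
\delta_a\omega=d\gamma_1(a)+da\wedge\beta.
\end{gather*}
Evaluate this at the potential $sA$ with $a=A$, and integrate over $s$:
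\begin{gather*}
\omega[A]=\omega[0]+d\int_0^1\gamma_1[sA](A)\,ds+F\wedge\int_0^1\beta[sA]\,ds.
\end{gather*}
Both integrals are gauge invariant, and the second is a closed form of degree $p-2$. Equation \eqref{abel} follows by induction. If $\omega$ has no explicit $x$, neither have $\eta$ and the $u_k$.

The Lagrangian \eqref{VT} of $e$ has the form $A\wedge\omega$, with $\omega$ a closed invariant $(n-1)$-form. By \eqref{abel},
\begin{gather}
A\wedge\omega\simeq F\wedge\eta+\sum_kA\wedge u_k\wedge F^k.\label{split}
\end{gather}
The sum contributes to $e$ the currents dual to $(k+1)\,u_k\wedge F^k$. With the factors of $i$ restored as in \eqref{CS}, these are field laws for all sizes, and they conserve charge by the Bianchi identity.

By \eqref{FS}, the first term of \eqref{split} is $f(x,y_1,\dots,y_r)\,d^nx$, where $f$ is real and smooth and the $y_j$ are symmetrized derivatives of $F$. For matrix potentials, let $Y_j$ be $-i$ times the corresponding symmetrized covariant derivatives. These are Hermitian. We order them by the Weyl calculus \cite{And}, which is the symmetrized trace prescription used by Tseytlin \cite{Tseytlin} for the Born--Infeld action:
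\begin{gather}
L=\frac1{(2\pi)^r}\int\widehat{\chi f}(x,\xi)\,\tr e^{i\xi\cdot Y}\,d^r\xi.\label{weyl}
\end{gather}
The hat denotes the Fourier transform in $y$, and $\chi(y)$ is a real, smooth, compactly supported function equal to one near the box $|y_j|\le\|Y_j\|$.

For complex $\xi$, the Lie product formula gives $\|e^{i\xi\cdot Y}\|\le\exp\sum_j|\operatorname{Im}\xi_j|\,\|Y_j\|$. By the Paley--Wiener--Schwartz theorem, \eqref{weyl} therefore pairs $\chi f$ with a distribution supported in the box, and it does not depend on $\chi$. For real $\xi$, the derivatives of $e^{i\xi\cdot Y}$ with respect to $Y$ grow at most polynomially, so $L$ is smooth. It is real, gauge invariant and additive, and it equals $f$ for size one. Hence $\mathsf E(L)$ is a charge conserving field law. Together with the currents above it extends $e$.

\begin{theorem}\label{t3}
For a smooth, local, charge conserving classical law $e$ of any order, the following are equivalent:
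\begin{enumerate}
\item[(a)] $e$ extends to a charge conserving field law for sizes up to two;
\item[(b)] $e$ extends to a charge conserving, operator gauge covariant field law for all sizes;
\item[(c)] $e$ is variational.
\end{enumerate}
If $e$ has no explicit dependence on $x$, the extension can be chosen without it.
\end{theorem}

As an example, take the Lorentz covariant constitutive equations considered in \cite{GS},
\begin{gather*}
H^{\mu\nu}=M_1(I_1,I_2)\,F^{\mu\nu}+M_2(I_1,I_2)\,{}^*F^{\mu\nu},\qquad
I_1=F_{\mu\nu}F^{\mu\nu},\quad I_2=F_{\mu\nu}{}^*F^{\mu\nu},
\end{gather*}
with smooth $M_1$ and $M_2$. The antisymmetric part of the second order symbol of $K$ is a nonzero constant times
\begin{gather*}
\Big(\frac{\partial M_1}{\partial I_2}-\frac{\partial M_2}{\partial I_1}\Big)\,
\xi_\mu\xi_\rho\big(F^{\mu\nu}\,{}^*F^{\rho\sigma}-{}^*F^{\mu\nu}F^{\rho\sigma}\big).
\end{gather*}
For $\xi$ along the time axis, the tensor factor is proportional to $\boldsymbol E\times\boldsymbol B$, which is nonzero on a dense set. So \eqref{helm} requires $M_1dI_1+M_2dI_2$ to be closed. Conversely, a primitive of this form gives a Lagrangian. By Theorem~\ref{t3}, an operator extension exists exactly when the form is closed. For instance, $H^{\mu\nu}=(1+I_2^2)F^{\mu\nu}$ is gauge invariant and conserves charge classically, but no ordering and no added commutator terms make it conserve charge for $2\times2$ matrices.

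\section{Conclusions}

For local operator equations, conservation of charge implies both an action principle and operator gauge symmetry. No restriction on the order or on the nonlinearity is needed, although the corresponding statement for a fixed gauge group fails at third order. The doubling of the ket space on which the action principle rests cannot be reduced.

The translation invariant equations that conserve charge are the variations of additive gauge invariant Lagrangians, plus finitely many Chern--Simons currents. In four dimensions, Lorentz covariance and the scaling of Maxwell's equation single out the equation of Khademi and Nasiri among them. A classical polarization law can be carried over to operators, with charge conserved, exactly when its field equation comes from an action, and this is already decided on a two-dimensional ket space.

\end{document}
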